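\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Large searchable neighbourhoods for TSP]{Large polynomially searchable neighbourhoods for the travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neighbourhood for the travelling salesman problem is polynomially searchable if, for every choice of weights, its cheapest tour can be found in polynomial time. The largest such neighbourhoods known so far have $e^{\sqrt{n/2}}\lfloor n/2\rfloor!$ tours on $n$ vertices, up to a polynomial factor. Gutin, Yeo and Zverovich asked whether this can be beaten by more than a polynomial factor. We show that it can. For the symmetric problem the gain is exponential: we construct a neighbourhood of $\Omega(1.086^n\lfloor n/2\rfloor!)$ tours which can be searched deterministically in $O(n^3)$ time. For the asymmetric problem we gain a factor of $n^{C\log n}$, for any constant $C$, with a randomized polynomial-time search. Both results hold for arbitrary integer weights written in binary.
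\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Local search is one of the most widely used approaches to hard optimization problems. It repeatedly replaces the current solution by the best member of some prescribed set of solutions, called its neighbourhood. One would like this set to be large, so that each step considers many alternatives, but one also needs to find its best member quickly. Some neighbourhoods of exponential size can be searched in polynomial time, and there is an extensive literature on them (see the survey~\cite{AEOP}). This paper is about how large they can be for the travelling salesman problem.

\subsection{Searchable neighbourhoods}

An instance $(n,w)$ of the \emph{(symmetric) travelling salesman problem (TSP)} assigns an integer weight $w(e)$ to each edge $e$ of the complete graph $K_n$. A \emph{tour} is a Hamilton cycle of $K_n$, and its weight is the sum of the weights of its edges. In the \emph{asymmetric} problem \emph{(ATSP)}, the weights are on the edges of the complete digraph and the tours are directed Hamilton cycles. Weights are always written in binary.

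Following De\u{\i}neko and Woeginger~\cite{DW}, we take a \emph{neighbourhood} to be a sequence $(\cN_n)$, where $\cN_n$ is a non-empty set of tours on $n$ vertices which does not depend on the weights. By relabelling the vertices, one can arrange that $\cN_n$ contains any given tour. An algorithm \emph{searches} the neighbourhood if, on input $(n,w)$, it returns a tour $H^*\in\cN_n$ with
\[
w(H^*)=\min_{H\in\cN_n}w(H).
\]
The \emph{size} of the neighbourhood is $|\cN_n|$.

\subsection{Neighbourhoods based on assignments}

Several neighbourhoods of size $2^{\Theta(n)}$ or $2^{\Theta(n\log\log n)}$ can be searched in polynomial time by dynamic programming, see e.g.~\cite{BS,DW,GP}. Much larger ones come from the assignment problem. Sarvanov and Doroshko~\cite{SD} fixed every second vertex of a tour and allowed the others to be permuted. This gives $\lfloor n/2\rfloor!$ tours, the best of which can be found in $O(n^3)$ time. Punnen~\cite{Pun} generalized the construction. In particular, one may fix a cycle on more than half of the vertices and insert the remaining vertices into distinct edges of this cycle. Gutin~\cite{Gut} determined the best length for the cycle. The resulting size is, up to a polynomial factor,
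\[
\Phi(n):=e^{\sqrt{n/2}}\,\lfloor n/2\rfloor!\,.
\]
A further extension of Punnen's neighbourhood was given by Gutin and Glover~\cite{GG}.

At the expense of a larger polynomial running time, one can reach size $n^K\Phi(n)$ for any fixed $K$ (see~\cite{GYZ}). To our knowledge, this has remained the best bound for both TSP and ATSP. Gutin, Yeo and Zverovich~\cite{GYZ} asked whether there is a polynomially searchable neighbourhood whose size exceeds $n^K\Phi(n)$ for every fixed $K$. In the other direction, Gutin and Yeo~\cite{GY} proved that, unless $NP\subseteq P/\mathrm{poly}$, no polynomially searchable ATSP neighbourhood has size $\Omega((n-K)!)$ for a fixed $K$.

Our main result answers the question for TSP, with an exponential gain and with no increase over the classical running time. Let
\[
\gamma:=\Big(\frac{2}{1+\log 2}\Big)^{1/2}=1.0868\ldots,
\]
where, as throughout the paper, the logarithm is natural.

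\begin{thm}\label{thm:sym}
There is a TSP neighbourhood of size $\Omega(\gamma^n\lfloor n/2\rfloor!)$ which can be searched by a deterministic $O(n^3)$-time algorithm.
\end{thm}

The idea is to insert pairs of vertices as well as single vertices. The edge inside an inserted pair can receive a later insertion, so a pair uses up one edge and supplies another. Moreover, each pair can be inserted in two ways, and this choice has no effect on the cost of whatever is later placed inside the pair. So a single assignment problem makes all the choices at once.

This argument relies on the symmetry of the weights. For ATSP we use a different construction, which also gives a positive answer provided that the search is allowed to be randomized.

\begin{thm}\label{thm:asym}
Fix $C>0$. There is an ATSP neighbourhood which has size at least $n^{C\log n}\Phi(n)$ for all large $n$ and which can be searched by a randomized polynomial-time algorithm. The algorithm always returns a tour in the neighbourhood, and this tour has minimum weight with probability at least $1-2^{-n}$.
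\end{thm}

We do not know how to derandomize this algorithm. We also note that both of our neighbourhoods have size $n^{n/2+o(n)}$. So they do not answer the more demanding question from~\cite{DW} of whether one can reach size $\lfloor\alpha n\rfloor!$ for some $\alpha>1/2$.

\subsection{Assignments with side constraints}

The neighbourhood in Theorem~\ref{thm:asym} leads to an assignment problem in which $t=\Theta(\log n)$ special positions receive two items each. For unary weights, such a problem can be solved in randomized polynomial time by the exact matching algorithm of Mulmuley, Vazirani and Vazirani~\cite{MVV}. Marx and Schlotter~\cite{MS} gave a randomized fixed-parameter algorithm for a closely related unweighted problem, namely matching with couples.

Most of our work goes into handling binary weights. We keep small sets of partial solutions which span all the others, as in the method of representative sets of Lov\'asz~\cite{Lov} and Marx~\cite{Marx} (see also~\cite{FLPS}). We reveal the weights one bit at a time, as in the scaling algorithms of Gabow~\cite{Gab}. After each bit we repair the spanning sets by a sweep resembling the one used by Oseledets and Tyrtyshnikov~\cite{OT} to approximate tensors. The point is that revealing a bit doubles the precision to which the sets span, whereas the repair loses only an additive term.

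\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains notation and three standard results. In Section~\ref{sec:sym} we construct the symmetric neighbourhood, describe Algorithm~A, which searches it, and prove Theorem~\ref{thm:sym}. In Section~\ref{sec:scaling} we study how spanning sets behave under scaling. We apply this in Section~\ref{sec:couples} to obtain Algorithm~B, which solves the assignment problem described above. Theorem~\ref{thm:asym} is deduced in Section~\ref{sec:asym}, and Section~\ref{sec:conc} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}

We write $[m]:=\{1,\dots,m\}$. If $M$ is a matrix, $P$ is a set of its rows and $S$ is a set of its columns, then $M[P,S]$ denotes the corresponding submatrix. A dot in place of $P$ or $S$ stands for all rows or all columns. The determinant of the $0\times0$ matrix is $1$. For a polynomial or power series $f$ in a variable $\tau$, the \emph{order} $\ord f$ is the least exponent of $\tau$ which has a non-zero coefficient, with $\ord 0:=\infty$.

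Running times count arithmetic operations. All numbers that occur have length polynomial in the size of the input. The following is the Hungarian method, see e.g.~\cite[Chapter~17]{Sch}.

\begin{thm}\label{thm:hung}
Let $G$ be a bipartite graph with vertex classes $A$ and $B$, where $|A|\le|B|\le N$, and with integer edge costs $c$. Suppose that $G$ has a matching covering $A$. Then such a matching $M^*$ of minimum cost can be found in $O(N^3)$ time. If $|A|=|B|$, then within the same time one can find integers $\pi(v)$, for $v\in A\cup B$, which sum to $c(M^*)$ and satisfy $\pi(a)+\pi(b)\le c(ab)$ for every edge $ab$.
\end{thm}

We call this the \emph{assignment algorithm}. We also need the Schwartz--Zippel lemma~\cite{Schw,Zip}.

\begin{lem}\label{lem:SZ}
Let $p$ be a prime. A non-zero polynomial of degree at most $\Delta$ in $m$ variables over $\F_p$ vanishes at a uniformly random point of $\F_p^m$ with probability at most $\Delta/p$.
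\end{lem}

Finally, we recall the Smith normal form (see e.g.~\cite[Chapter~II]{New}) for the principal ideal domain $\K[[\tau]]$, where $\K$ is a field.

\begin{thm}\label{thm:smith}
Let $M$ be a matrix of rank $r$ over $\K[[\tau]]$. There are integers $0\le\sigma_1\le\dots\le\sigma_r$ and matrices $U,V$, invertible over $\K[[\tau]]$, such that the only non-zero entries of $UMV$ are the diagonal entries $\tau^{\sigma_1},\dots,\tau^{\sigma_r}$. For $j\le r$, the least order of a $j\times j$ minor of $M$ is $\sigma_1+\dots+\sigma_j$.
\end{thm}

\section{Nested insertions}\label{sec:sym}

In this section we prove Theorem~\ref{thm:sym}. Let $k:=\lfloor n/2\rfloor$, let $a$ be an integer with $3\le a\le k$, and set
\[
b:=k-a\qquad\text{and}\qquad r:=n-2b-a.
\]
Thus $r=a$ if $n$ is even and $r=a+1$ if $n$ is odd. Partition the vertices of $K_n$ into $r$ vertices $u_1,\dots,u_r$ and $k$ \emph{pieces} $\{x_i,y_i\}$, where $x_i\ne y_i$ for $i\le b$ and $x_i=y_i$ for $b<i\le k$. So the first $b$ pieces are pairs and the last $a$ pieces are single vertices.

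Let $C_0$ be the cycle $u_1\cdots u_ru_1$ and let $f_1,\dots,f_r$ be its edges. For $i\in[b]$, let $f_{r+i}:=x_iy_i$. We call the distinct edges $f_1,\dots,f_{r+b}$ \emph{slots}, and we fix names $v_j,v_j'$ for the two ends of $f_j$. To \emph{insert} the $i$th piece into $f_j$ means to replace the edge $f_j$ by one of the paths
\begin{equation}\label{eq:paths}
v_jx_iy_iv_j'\qquad\text{and}\qquad v_jy_ix_iv_j'.
\end{equation}
If $i>b$, then both of these are read as $v_jx_iv_j'$.

\begin{defn}
A \emph{plan} consists of
\begin{enumerate}
\item[(i)] an injection $\varphi:[k]\to[r+b]$ such that $\varphi(i)<r+i$ for all $i\in[k]$;
\item[(ii)] for each $i\in[b]$, a choice of one of the two paths in~\eqref{eq:paths}, where $j=\varphi(i)$.
\end{enumerate}
To \emph{execute} the plan, start with $C_0$ and, for $i=1,\dots,k$, obtain $C_i$ from $C_{i-1}$ by inserting the $i$th piece into $f_{\varphi(i)}$ in the chosen way.
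\end{defn}

The inequality in (i) says that a piece may only be inserted into an edge of $C_0$ or into an earlier pair.

\begin{lem}\label{lem:count}
Every plan can be executed, and the resulting graph $C_k$ is a tour. Different plans give different tours. The number of plans is $(2r)^b\,r!/(r-a)!$.
\end{lem}

\begin{proof}
We show by induction on $i$ that $C_i$ is a cycle whose vertices are $u_1,\dots,u_r$ and those of the first $i$ pieces, and that $C_i$ contains every slot $f_j$ with $j\le r+i$ and $j\notin\varphi([i])$. This is clear for $i=0$. Suppose that it holds for $i-1$. Since $\varphi$ is injective and $\varphi(i)\le r+i-1$, the slot $f_{\varphi(i)}$ is an edge of $C_{i-1}$. So the insertion is possible and produces a cycle. It removes no other edge, and if $i\le b$ then it adds the slot $f_{r+i}$. This completes the induction. In particular, $C_k$ is a tour.

An insertion does not change the cyclic order of the vertices which are already present. Hence $C_k$ determines every $C_i$: we simply skip the vertices of all later pieces. The neighbours of $x_i$ and $y_i$ on $C_i$ then determine both $\varphi(i)$ and the path that was chosen. So the plan can be recovered from the tour.

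To count the plans, choose $\varphi(1),\dots,\varphi(k)$ in this order. For $i\le b$, the value $\varphi(i)$ must lie in $[r+i-1]$, and exactly $i-1$ elements of this set have been used. So there are $r$ choices for $\varphi(i)$ and two choices for the path. After these $b$ steps, exactly $r$ slots are unused. For $i>b$ the inequality in (i) holds automatically, so the last $a$ values can be chosen in $r!/(r-a)!$ ways.
\end{proof}

Let $\cN(n,a)$ be the set of all tours which arise from plans. Given an instance $(n,w)$ of TSP, let $G$ be the bipartite graph with vertex classes $[k]$ and $[r+b]$ (regarded as disjoint) in which $i$ is joined to $j$ whenever $j<r+i$. Give this edge the cost
\begin{equation}\label{eq:cost}
c(ij):=\min\big\{w(v_jx_i)+w(y_iv_j'),\ w(v_jy_i)+w(x_iv_j')\big\}-w(f_j).
\end{equation}
Algorithm~A consists of the following steps.

\begin{enumerate}
\item[1.] Construct $G$ and the costs $c$. ($O(n^2)$ time)
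\item[2.] Use the assignment algorithm to find a minimum cost matching of $G$ covering $[k]$, and let $\varphi^*$ be the corresponding injection. ($O(n^3)$ time)
\item[3.] For each $i\in[b]$, choose a path which attains the minimum in~\eqref{eq:cost} for $j=\varphi^*(i)$. Execute this plan and return the tour. ($O(n)$ time)
\end{enumerate}

\begin{lem}\label{lem:A}
Algorithm~A returns a tour of minimum weight in $\cN(n,a)$.
\end{lem}

\begin{proof}
The matchings of $G$ covering $[k]$ correspond exactly to the injections allowed in a plan. Consider any plan, with injection $\varphi$ and tour $H$. The $i$th insertion removes $f_{\varphi(i)}$ and adds two edges joining the $i$th piece to the ends of $f_{\varphi(i)}$. If $i\le b$, it also adds $f_{r+i}$, whichever path is chosen. Summing over all insertions, we obtain
\[
w(H)\ge\sum_{j=1}^{r+b}w(f_j)+\sum_{i=1}^kc(i\varphi(i)),
\]
with equality if every chosen path attains the minimum in~\eqref{eq:cost}. The first sum is the same for all plans. The plan found by Algorithm~A minimizes the second sum and achieves equality, as required.
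\end{proof}

It remains to choose $a$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We may assume that $n$ is large. Let $\rho:=1/(1+\log2)$ and $a:=\lceil\rho k\rceil$. By Lemma~\ref{lem:A}, the neighbourhood $\cN(n,a)$ can be searched in $O(n^3)$ time. By Lemma~\ref{lem:count} and Stirling's formula,
\[
\frac{|\cN(n,a)|}{k!}\ge\frac{(2a)^{k-a}\,a!}{k!}
=\Theta\Big(\Big(\frac ak\Big)^k(2e)^{k-a}\Big)
=\Omega\big(\rho^k(2e)^{(1-\rho)k}\big).
\]
Since $(1-\rho)(1+\log2)=\log2$, we have $(2e)^{1-\rho}=2$. So the right-hand side is $\Omega((2\rho)^k)$, and $(2\rho)^k=\gamma^{2k}\ge\gamma^{n-1}$.
\end{proof}

\section{Scaling estimates}\label{sec:scaling}

We now develop the algebraic tools for Theorem~\ref{thm:asym}. Costs will be recorded as exponents of a variable $\tau$, and we shall work modulo a power of $\tau$.

Let $\K$ be a field, let $M$ be a matrix over $\K[\tau]$ and let $\theta$ be a positive integer. The rows of $M$, reduced modulo $\tau^\theta$, generate a module over $\K[\tau]/(\tau^\theta)$. We write $\lambda_\theta(M)$ for the dimension of this module as a vector space over $\K$.

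\begin{prop}\label{prop:minor}
We have
\[
\lambda_\theta(M)=\max\big\{j\theta-\ord\det M' :\ j\ge0,\ M'\text{ is a $j\times j$ submatrix of }M\big\}.
\]
In particular, the module generated by the columns of $M$ modulo $\tau^\theta$ also has dimension $\lambda_\theta(M)$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:smith}. The matrices $U$ and $V$ remain invertible modulo $\tau^\theta$, so multiplying by them does not change the dimension. Hence
\[
\lambda_\theta(M)=\sum_{i=1}^r\max\{\theta-\sigma_i,0\}
=\max_{0\le j\le r}\big(j\theta-\sigma_1-\dots-\sigma_j\big),
\]
where the second equality holds because the $\sigma_i$ are non-decreasing. The formula now follows from the last sentence of Theorem~\ref{thm:smith}. It is unchanged if $M$ is transposed.
\end{proof}

We say that a set $P$ of rows of $M$ is \emph{$\theta$-spanning} if every row of $M$ is congruent modulo $\tau^\theta$ to a $\K[\tau]$-linear combination of the rows in $P$. Equivalently, $\lambda_\theta(M[P,\cdot])=\lambda_\theta(M)$. We use the same term for sets of columns. Over $\F_p$, small spanning sets can be found by elimination.

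\begin{prop}\label{prop:elim}
Let $M$ be a matrix over $\F_p[\tau]$ with $m$ rows and at most $d$ columns. Given $M$ modulo $\tau^\theta$, we can find a $\theta$-spanning set of at most $d$ rows in time polynomial in $m$, $d$, $\theta$ and $\log p$.
\end{prop}

\begin{proof}
Work modulo $\tau^\theta$, starting with no row selected. As long as some unselected row is non-zero, choose an entry of least order in the unselected rows and select its row. This entry divides all the other entries in those rows. So we can subtract multiples of the newly selected row from the remaining unselected rows to make them zero in the column of this entry. Columns cleared in this way stay cleared, so the process stops after at most $d$ steps.

At any time, each row differs from its original value by a combination of the original values of the selected rows. At the end all unselected rows are zero. Hence the selected rows are $\theta$-spanning in $M$.
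\end{proof}

For the rest of this section and the next, $E$ is a finite set, $z=(z_e)_{e\in E}$ is a family of indeterminates, and $\K:=\F_p(z)$. A \emph{cost function} is a map $c:E\to\mathbb{Z}_{\ge0}$. For $g\in\F_p[z]$, let $g^c\in\K[\tau]$ be obtained by replacing each $z_e$ with $z_e\tau^{c(e)}$. We use the same notation for matrices. Distinct monomials of $g$ cannot cancel in $g^c$. So $\ord g^c$ is the minimum of $\sum_e m_ec(e)$ over all monomials $\prod_ez_e^{m_e}$ of $g$.

We say that a cost function $c'$ \emph{refines} $c$ if $c'(e)-2c(e)\in\{0,1\}$ for all $e\in E$. In this case every non-zero $g\in\F_p[z]$ satisfies
\begin{equation}\label{eq:lip}
2\ord g^c\le\ord g^{c'}\le2\ord g^c+\deg g.
\end{equation}
The next lemma is the key to our algorithm. It says that columns which are spanning for $c$ suffice to test linear relations between rows for $c'$, to almost twice the precision.

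\begin{lem}\label{lem:stable}
Let $M$ be a matrix over $\F_p[z]$ whose entries have degree at most $D$, and let $c'$ refine $c$. Let $S$ be a $\theta$-spanning set of at most $d$ columns of $M^c$, where $2\theta>dD$. If a row vector $\alpha$ over $\K[\tau]$ satisfies $\alpha M^{c'}[\cdot,S]\equiv0\pmod{\tau^{2\theta}}$, then
\[
\alpha M^{c'}\equiv0\pmod{\tau^{2\theta-dD}}.
\]
\end{lem}

\begin{proof}
Every minor of $M[\cdot,S]$ has degree at most $dD$. So Proposition~\ref{prop:minor} and the two inequalities in~\eqref{eq:lip} give
\[
\lambda_{2\theta}(M^{c'})\le2\lambda_\theta(M^c)=2\lambda_\theta(M^c[\cdot,S])
\le\lambda_{2\theta}(M^{c'}[\cdot,S])+dD.
\]
Let $\Lambda$ be the module generated by the columns of $M^{c'}$ modulo $\tau^{2\theta}$, and let $\Lambda_S$ be the submodule generated by the columns in $S$. We have just shown that $\Lambda/\Lambda_S$ has dimension at most $dD$ over $\K$. Multiplication by $\tau$ is a nilpotent linear map on this space, and therefore $\tau^{dD}\Lambda\subseteq\Lambda_S$.

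By assumption, $\alpha$ annihilates $\Lambda_S$ modulo $\tau^{2\theta}$. Thus $\tau^{dD}\alpha v\equiv0\pmod{\tau^{2\theta}}$ for every column $v$ of $M^{c'}$, which proves the lemma.
\end{proof}

We cannot afford to compute in $\K$. The final lemma of this section allows us to substitute random values for the indeterminates instead.

\begin{lem}\label{lem:random}
Let $M$ be a matrix over $\F_p[z]$ with at most $d$ columns, whose entries have degree at most $D$. Fix a cost function $c$ and a positive integer $\theta$. Let $\overline M$ be the matrix over $\F_p[\tau]$ obtained from $M^c$ by substituting a uniformly random $\zeta\in\F_p^E$ for $z$. Then with probability at least $1-dD/p$, every $\theta$-spanning set of rows of $\overline M$ is also $\theta$-spanning in $M^c$.
\end{lem}

\begin{proof}
Choose a minor of $M^c$ which attains the maximum in Proposition~\ref{prop:minor}. The coefficient of the lowest power of $\tau$ in this minor is a non-zero polynomial in $z$ of degree at most $dD$. By Lemma~\ref{lem:SZ}, with probability at least $1-dD/p$ it does not vanish at $\zeta$, and then $\lambda_\theta(\overline M)\ge\lambda_\theta(M^c)$.

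Suppose that this happens, and let $P$ be a $\theta$-spanning set of rows of $\overline M$. The substitution cannot decrease the order of any minor. So Proposition~\ref{prop:minor} gives
\[
\lambda_\theta(M^c[P,\cdot])\ge\lambda_\theta(\overline M[P,\cdot])=\lambda_\theta(\overline M)\ge\lambda_\theta(M^c),
\]
and hence $P$ is $\theta$-spanning in $M^c$.
\end{proof}

\section{Assignments with double positions}\label{sec:couples}

We begin by stating the problem to be solved in this section.

\begin{defn}
Let $t\ge1$, and let $I$ and $J$ be finite sets with $|I|=|J|+2t$. Write $\cP:=I\times I$, and let $E$ be the disjoint union of $J\times I$ and $[t]\times\cP$. A \emph{solution} is a subset of $E$ consisting of one element $(j,x)$ for each $j\in J$ and one element $(h,(x,y))$ for each $h\in[t]$, in which every member of $I$ occurs exactly once. Given a cost function $c$ on $E$, the cost of a solution is the sum of the costs of its elements. We write $\mu(c)$ for the minimum cost of a solution.
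\end{defn}

\begin{thm}\label{thm:couples}
Let $L\ge1$ be an integer and suppose that $c(e)<2^L$ for all $e\in E$. There is a randomized algorithm which runs in time $2^{O(t)}(|I|L)^{O(1)}$ and returns a solution which has cost $\mu(c)$ with probability at least $2/3$.
\end{thm}

Throughout this section we set
\[
d:=4^t,\qquad D:=|J|+t,\qquad R:=(d+1)D,
\]
and we let $p$ be a prime with $3LtdD<p\le6LtdD$. Such a prime exists by Bertrand's postulate, and it can be found by exhaustive search within the stated time.

For a word $X=X_1\cdots X_t\in\cP^t$ with $X_h=(x_h,y_h)$, define a square matrix $A(X)$ with columns indexed by $I$ as follows. Its first $2t$ rows are the unit vectors $\mathbf{e}_{x_1},\mathbf{e}_{y_1},\dots,\mathbf{e}_{x_t},\mathbf{e}_{y_t}$. Its remaining rows form the matrix $Z:=(z_{(j,x)})_{j\in J,\,x\in I}$. Let
\[
F(X):=\det A(X)\cdot\prod_{h=1}^tz_{(h,X_h)}\in\F_p[z].
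\]
If some member of $I$ occurs twice in $X$, then $F(X)=0$. Otherwise we call $X$ \emph{proper}, and we write $I_X$ for the set of members of $I$ which do not occur in $X$. In this case $\det A(X)=\pm\det Z[J,I_X]$. So the monomials of $F(X)$ correspond to the solutions containing $(1,X_1),\dots,(t,X_t)$, and each of them has degree $D$ and coefficient $\pm1$. Thus $\ord F(X)^c$ is the least cost of such a solution. The assignment algorithm finds this number, together with a solution attaining it. Moreover,
\begin{equation}\label{eq:mu}
\mu(c)=\min_{X\in\cP^t}\ord F(X)^c.
\end{equation}

The polynomial $F(X)^c$ may have exponentially large degree in $\tau$, but its lowest terms are easy to evaluate.

\begin{prop}\label{prop:eval}
Let $X\in\cP^t$, let $\zeta\in\F_p^E$ and let $\nu$ be an integer with $0\le\nu\le\ord F(X)^c$. Then the value of $\tau^{-\nu}F(X)^c$ at $z=\zeta$ can be computed modulo $\tau^{2R}$ in time polynomial in $|I|$, $R$ and $\log p$.
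\end{prop}

\begin{proof}
We may assume that $X$ is proper. Apply Theorem~\ref{thm:hung} to the complete bipartite graph between $J$ and $I_X$ to obtain integers $\pi(v)$. Then the reduced costs $\hat c(j,x):=c(j,x)-\pi(j)-\pi(x)$ are non-negative. Taking powers of $\tau$ out of the rows and columns of the determinant, we see that the required value is
\[
\pm\,\tau^{\ord F(X)^c-\nu}\cdot\det\big(\zeta_{(j,x)}\tau^{\hat c(j,x)}\big)_{j\in J,\,x\in I_X}\cdot\prod_{h=1}^t\zeta_{(h,X_h)},
\]
where the sign is that of a permutation determined by $X$. All exponents here are non-negative, so we may replace every power of $\tau$ with exponent at least $2R$ by zero. It remains to compute the determinant of a matrix of polynomials of degree less than $2R$ over $\F_p$, and this takes polynomial time.
\end{proof}

For $0\le h\le t$, let $F_h$ be the matrix with rows indexed by $\cP^h$ and columns indexed by $\cP^{t-h}$ whose entry in row $X$ and column $Y$ is $F(XY)$. These matrices are too large to write down. Our algorithm only stores the names of a few of their rows or columns.

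\begin{defn}
A \emph{column system} for a cost function $c$ is a sequence $S_0,\dots,S_t$ in which each $S_h$ is a $(\mu(c)+R)$-spanning set of at most $d$ columns of $F_h^c$. A \emph{row system} $P_0,\dots,P_t$ is defined in the same way, with rows in place of columns.
\end{defn}

Either kind of system yields an optimal solution. Indeed, $F_0^c$ has a single row, and by~\eqref{eq:mu} the least order of its entries is $\mu(c)$. An entry of this order cannot be a combination, modulo $\tau^{\mu(c)+R}$, of entries of larger order. So $S_0$ contains a word $X$ with $\ord F(X)^c=\mu(c)$, and the same holds for $P_t$. Hence $\mu(c)$ and an optimal solution can be found with at most $d$ calls to the assignment algorithm.

When all costs are zero, we can write down a system explicitly.

\begin{lem}\label{lem:start}
Fix a linearly ordered set $B\subseteq I$ with $|B|=2t$. Let $S_h$ consist of those words in $\cP^{t-h}$ whose $2(t-h)$ entries lie in $B$ and are strictly increasing. Then $S_0,\dots,S_t$ is a column system for the zero cost function.
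\end{lem}

\begin{proof}
We have $|S_h|=\binom{2t}{2t-2h}\le d$. It suffices to show that every column of $F_h$ is a $\K$-linear combination of the columns in $S_h$.

The matrix $Z[J,I\setminus B]$ is non-singular over $\K$. So every unit vector $\mathbf{e}_x$ is a $\K$-linear combination of the rows of $Z$ and the vectors $\mathbf{e}_y$ with $y\in B$. Fix $Y\in\cP^{t-h}$. Substitute these combinations for the $2(t-h)$ rows of $A(XY)$ which come from $Y$, and expand the determinant by multilinearity. Terms with a repeated row vanish, and reordering the rows of any other term changes at most its sign. Therefore
\[
\det A(XY)=\sum_{Y'\in S_h}\beta_{Y'}\det A(XY')
\]
for all $X\in\cP^h$, with coefficients $\beta_{Y'}\in\K$ which do not depend on $X$. Finally, $F_h$ is obtained from the matrix $(\det A(XY))_{X,Y}$ by multiplying its rows and columns by non-zero elements of $\K$. The lemma follows.
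\end{proof}

Next we show how to pass from a cost function to a refinement of it.

\begin{lem}\label{lem:sweep}
Let $c'$ refine $c$. Given a column system for $c$, we can compute in time polynomial in $|I|$, $d$ and $\log p$ a sequence of sets of size at most $d$ which is a row system for $c'$ with probability at least $1-tdD/p$. The same holds with rows and columns interchanged.
\end{lem}

\begin{proof}
Let $S_0,\dots,S_t$ be the given system. Use it to compute $\mu:=\mu(c)$, and let $\theta:=\mu+R$ and $\theta':=2\theta-dD$. By~\eqref{eq:lip} and~\eqref{eq:mu} we have $2\mu\le\mu(c')\le2\mu+D$. Since $R-dD=D$, it follows that
\begin{equation}\label{eq:precision}
\theta'=2\mu+D+R\ge\mu(c')+R.
\end{equation}

Let $P_0$ consist of the empty word. For $h=1,\dots,t$ in turn, we do the following. Let $Q_h$ be the set of all words obtained by appending an element of $\cP$ to a word in $P_{h-1}$, so that $|Q_h|\le d|I|^2$. Let $M_h:=F_h^{c'}[Q_h,S_h]$, and obtain $\overline M_h$ from $M_h$ by substituting a fresh random $\zeta\in\F_p^E$ for $z$. All entries of $M_h$ have order at least $2\mu$. So by Proposition~\ref{prop:eval} we can compute $\tau^{-2\mu}\overline M_h$ modulo $\tau^{2R}$. By Proposition~\ref{prop:elim} we can then find a $2R$-spanning set $P_h\subseteq Q_h$ of at most $d$ rows of this matrix. All of this takes the stated time.

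Since $2\mu+2R=2\theta$, the set $P_h$ is $2\theta$-spanning in $\overline M_h$. By Lemma~\ref{lem:random} and a union bound, with probability at least $1-tdD/p$ the set $P_h$ is $2\theta$-spanning in $M_h$ for every $h\in[t]$. We assume from now on that this is the case.

\medskip

\noindent
\textbf{Claim.} \emph{For each $0\le h\le t$, the set $P_h$ is a $\theta'$-spanning set of rows of $F_h^{c'}$.}

\smallskip

\noindent
This is trivial for $h=0$, as $F_0$ has only one row. Suppose that it holds for $h-1$, and consider a word $XX_h$ with $X\in\cP^{h-1}$ and $X_h\in\cP$. Modulo $\tau^{\theta'}$, row $X$ of $F_{h-1}^{c'}$ is a combination of the rows in $P_{h-1}$. Restrict this relation to the columns which begin with $X_h$. It then says that, modulo $\tau^{\theta'}$, row $XX_h$ of $F_h^{c'}$ is a combination of rows in $Q_h$.

So it suffices to consider a row of $F_h^{c'}$ which lies in $Q_h$. Since $P_h$ is $2\theta$-spanning in $M_h$, we can subtract a combination of the rows in $P_h$ from this row so that the difference vanishes modulo $\tau^{2\theta}$ in the columns of $S_h$. But $S_h$ is $\theta$-spanning in $F_h^c$. So by Lemma~\ref{lem:stable} the difference vanishes modulo $\tau^{\theta'}$ in every column. This proves the claim.

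\medskip

By the claim and~\eqref{eq:precision}, $P_0,\dots,P_t$ is a row system for $c'$. To obtain a column system from a row system, apply the same argument to the transposes of $F_t,\dots,F_0$, building the words from right to left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:couples}]
For $0\le i\le L$, let $c_i(e):=\lfloor c(e)/2^{L-i}\rfloor$. Then $c_0=0$ and $c_L=c$, and $c_i$ refines $c_{i-1}$ for each $i\in[L]$. Algorithm~B consists of the following steps.

\begin{enumerate}
\item[1.] Find the prime $p$ and write down the column system for $c_0$ given by Lemma~\ref{lem:start}.
\item[2.] For $i=1,\dots,L$, use Lemma~\ref{lem:sweep} to turn the system for $c_{i-1}$ into a system for $c_i$. These systems are alternately row and column systems.
\item[3.] Use the system for $c_L$ to find an optimal solution, and return it.
\end{enumerate}

The probability that some application of Lemma~\ref{lem:sweep} fails is at most $LtdD/p<1/3$. If none fails, then the output is optimal. After a failure, the algorithm may find no proper word from which to compute $\mu$ or a solution, or it may meet an entry whose order is less than twice the computed value of $\mu$. In either case we let it stop and return an arbitrary solution. All stored sets have size at most $d=4^t$, so the running time is always $2^{O(t)}(|I|L)^{O(1)}$.
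\end{proof}

\section{Asymmetric instances}\label{sec:asym}

We can now construct the neighbourhood for Theorem~\ref{thm:asym}. It differs from the one analysed by Gutin~\cite{Gut} in that $t$ prescribed edges of the fixed cycle receive two vertices each. Each of these edges increases the size by a factor of order $\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
We may assume that $n$ is large in terms of $C$. Let $k:=\lfloor n/2\rfloor$ and $t:=\lceil3C\log n\rceil+3$. Choose an integer $q$ with $\sqrt k\le q<\sqrt k+2$ such that $n+q-t$ is even, and set
\[
m:=\frac{n+q-t}2,\qquad\ell:=n-m,\qquad s:=m-t.
\]
Note that $\ell+q=s+2t$. Fix a directed cycle $u_1\cdots u_mu_1$, write $u_{m+1}:=u_1$, and call the other $\ell$ vertices \emph{free}. Let $\cD_n$ be the set of all tours obtained as follows. For each $h\in[t]$, replace the edge $u_hu_{h+1}$ by a directed path $u_hxyu_{h+1}$, using $2t$ distinct free vertices in total. Then insert the other $\ell-2t$ free vertices into distinct edges among the remaining $s$ edges of the cycle. Exactly $q$ edges of the cycle are left as they were.

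\medskip

\noindent
\textbf{Claim.} \emph{We have $|\cD_n|\ge n^{C\log n}\Phi(n)$.}

\smallskip

\noindent
Different choices give different tours, so
\[
|\cD_n|=\frac{\ell!}{(\ell-2t)!}\cdot\frac{s!}{q!}.
\]
As $n$ is large, we have $\ell-2t\ge k/2$ and $s-k\ge(q-3t)/2\ge0$. Hence
\begin{equation}\label{eq:size}
|\cD_n|\ge\Big(\frac k2\Big)^{2t}\cdot\frac{k!\,k^{(q-3t)/2}}{q!}
=\Big(\frac{\sqrt k}4\Big)^t\cdot\frac{k^{q/2}}{q!}\cdot k!\,.
\end{equation}
The first factor on the right is at least $n^{t/3}\ge n^{C\log n+1}$. For the second, we use $q!\le e\sqrt q\,(q/e)^q$ to obtain
\[
\frac{k^{q/2}}{q!}\ge\Big(1+\frac2{\sqrt k}\Big)^{-q}\frac{e^q}{e\sqrt q}
=\Omega\big(k^{-1/4}e^{\sqrt k}\big).
\]
This is at least $e^{\sqrt{n/2}}/n$ for large $n$. Together with~\eqref{eq:size}, this proves the claim.

\medskip

It remains to search $\cD_n$. Let $(n,w)$ be an instance of ATSP. Adding a constant to all weights does not change the order of the tours by weight, so we may assume that all weights lie between $0$ and some integer $W$. Let $J:=\{t+1,\dots,m\}$, and let $I$ consist of the free vertices together with $q$ dummy elements. Then $|I|=\ell+q=|J|+2t$. For $j\in J$, set
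\[
c(j,x):=
\begin{cases}
w(u_jx)+w(xu_{j+1})&\text{if $x$ is a free vertex;}\\
w(u_ju_{j+1})&\text{if $x$ is a dummy.}
\end{cases}
\]
For $h\in[t]$, set
\[
c(h,(x,y)):=
\begin{cases}
w(u_hx)+w(xy)+w(yu_{h+1})&\text{if $x,y$ are distinct and free;}\\
nW+1&\text{otherwise.}
\end{cases}
\]
A solution in which all dummies are assigned to $J$ describes a tour in $\cD_n$, with the dummies marking the edges that are left as they were. The cost of the solution is the weight of this tour, which is at most $nW$. Every tour in $\cD_n$ arises in this way, and every other solution costs more than $nW$. So an optimal solution describes a tour of minimum weight in $\cD_n$.

Since $2^{O(t)}$ is polynomial in $n$, Theorem~\ref{thm:couples} shows that Algorithm~B runs in polynomial time on this input. Run it $n$ times independently, and return the cheapest tour in $\cD_n$ that is found (or any tour in $\cD_n$ if none is found). The probability that this tour is not optimal is at most $3^{-n}$.
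\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

Algorithm~B uses randomness only in Lemma~\ref{lem:random}, where it has to avoid the zeros of one polynomial. By Adleman's argument~\cite{Adl}, the random bits can be replaced by advice depending only on the length of the input, so the neighbourhood of Theorem~\ref{thm:asym} can be searched by circuits of polynomial size. We have not found a uniform deterministic algorithm.

The gain in Theorem~\ref{thm:asym} is also far smaller than that in Theorem~\ref{thm:sym}. The nested insertions of Section~\ref{sec:sym} still produce distinct tours in the directed setting. However, turning a pair round reverses the path through everything that is inserted into it later. For asymmetric weights, the cost of an insertion therefore depends on earlier choices, and the proof of Lemma~\ref{lem:A} breaks down. This leads to the following question: is there a constant $\delta>0$ and a polynomially searchable ATSP neighbourhood of size at least $(1+\delta)^n\lfloor n/2\rfloor!$ for all large $n$?

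\end{document}
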